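\documentclass[nofootinbib,tightenlines,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Tidal fronts are gravitational waves in exact general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goswami and Ellis argued, from first order perturbations of the Schwarzschild solution, that tidal forces travel at the speed of light and require non-zero curls of both the electric and the magnetic Weyl tensor. We prove exact versions of these claims for changes in the tidal field of smooth vacuum spacetimes, without symmetry, smallness or analyticity. It is known that such a change cannot outrun light. We prove a converse: a change that is present at one event of an earliest light ray is present along the whole ray, and so arrives with it. We also show that any change outside a Schwarzschild body reaches some point of each surrounding sphere within the travel time of a ray that grazes the body, and we give the corresponding bound for backgrounds without symmetry. Wherever a change first arrives, both parts of the Weyl tensor and both curls change together. On the earliest rays the change approaches a transverse wave with equal electric and magnetic parts, even in the near zone.
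\end{abstract}

\maketitle

\section{Introduction: Tidal signals between two bodies}

We start from a question:
\begin{quote}
\emph{Suppose the Moon changes its shape. Can the tidal field at the Earth begin to change later than the light that shows us the event?}
\end{quote}
In Newtonian gravity the tide responds at once. In general relativity it cannot respond before the light arrives, but this leaves room for a delay.

Goswami and Ellis \cite{GE} argued that there is none. They treated one member of a binary as a first order perturbation of the Schwarzschild field of the other, and used the Regge--Wheeler equation to conclude that tidal forces are gravitational waves moving at the speed of light. Their main proposition is that the electric and magnetic parts of the Weyl tensor must then satisfy
\begin{equation}\label{GE}
|\curl E|\,|\curl H|\neq0 .
\end{equation}

The step from a wave equation to a speed is delicate once the linear approximation is dropped. The difference of two exact solutions obeys a wave equation whose coefficients are smooth but in general not analytic. For such equations the edge of a solution need not move at the speed of light. Alinhac and Baouendi \cite{AB} constructed a smooth local solution of $\Box\psi=U\psi$, with a smooth complex potential $U$, whose support is a half space \emph{at rest}. A lower bound on the speed of tides therefore needs its own proof. We give one here, together with an exact form of (\ref{GE}). We set $c=G=1$ and use the signature $(-+++)$.

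\section{Tidal Signals, Fronts and Light Rays}

We use the following terms, which are made precise in Section \ref{histories}.

\textbf{Tidal signal:} We compare two histories that agree at early times outside the bodies. The signal is the difference $\delta E$ between the tidal tensors that the same observers measure in them.

\textbf{Arrival:} The signal arrives at an observer at the first event of her worldline that lies in the support of $\delta E$. The disturbed region $D$ consists of the arrival events and all later events on the worldlines.

\textbf{Earliest ray:} This is a light ray ending at an event that no timelike curve from $D$ can reach.

\textbf{Other works:} That finite disturbances travel \emph{no faster} than light follows from the Cauchy problem \cite{CB}; see Low \cite{Low} and Bonilla and Senovilla \cite{BS}. That they travel \emph{no slower} is classical in two cases. First, a jump in the curvature or in one of its derivatives lies on a null hypersurface, is of Petrov type N, and is carried along the rays \cite{Pirani,Lich}. This says nothing about a smooth signal, all of whose derivatives vanish on arrival. Second, linear equations with analytic coefficients are covered by Holmgren's theorem and its refinements along bicharacteristics \cite{Bony,Hor}, and time-analytic coefficients by Tataru's theorem \cite{Tataru}. The nonlinear Holmgren theorem is false for general systems \cite{Met}. The survey \cite{LL} reports no version of it for wave equations, and the global results there need an analytic semilinear equation and a geometric control condition.

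For smooth vacuum metrics, Alexakis \cite{Al} proved unique continuation across strongly pseudoconvex hypersurfaces and across bifurcate horizons. Related results for Killing fields are in \cite{AIK,IK,Al26}. A single null hypersurface is not strongly pseudoconvex, and continuation across it fails \cite{IK}. From these papers we take the idea of coupling a wave equation for the curvature to transport equations for the metric, and the uniqueness theorem quoted in the Appendix. Testing a support with hypersurfaces that touch it is a standard method \cite{Bony,Hor}. Pseudoconvex hypersurfaces close to light cones were used for uniqueness from infinity in \cite{ASS,Yu}.

The present paper goes beyond these works in four respects:
\begin{enumerate}
\item An earliest ray lies either wholly inside $D$ or wholly outside it (Proposition \ref{ray}). This converse to the domain of dependence theorem holds on every smooth vacuum background, including the exterior of a strongly gravitating binary.
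\item With no assumption on which rays carry the signal, its outer edge obeys an explicit lower bound on speed (Proposition \ref{bound}).
\item The criterion (\ref{GE}), applied to the changes in the two curls, is an exact theorem near every arrival event (Proposition \ref{curls}).
\item The type N character of discontinuities extends, in a limiting sense, to smooth fronts (Proposition \ref{typeN}).
\end{enumerate}

\section{The Weyl tensor in the frame of the observers}

Let $e_A$, $A=0,\dots,3$, be an orthonormal frame with $e_0=u$, dual coframe $\theta^A$ and connection forms $\omega^A{}_B$. Indices $i,j,k,l$ run from 1 to 3. In vacuum the structure equations are
\begin{equation}\label{Cartan}
d\theta^A=-\omega^A{}_B\wedge\theta^B,\qquad
d\omega^A{}_B=-\omega^A{}_C\wedge\omega^C{}_B+\tfrac12C^A{}_{BCD}\,\theta^C\wedge\theta^D .
\end{equation}
The components of the Weyl tensor $C$ are constant linear combinations of the symmetric trace free matrices $E_{ij}$ and $H_{ij}$, and $E$ is the tidal tensor.

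For a symmetric matrix field $N$ put $(\mathsf cN)_{ij}=\epsilon_{kl(i}\,e_k(N_{j)l})$. Let $*$ denote a bilinear expression in frame components with constant coefficients. The covariant curl is then $\curl N=\mathsf cN+\omega*N$, and the Bianchi identities give \cite{GE}
\begin{equation}\label{Bianchi}
u(E)=\curl H+\omega*C,\qquad u(H)=-\curl E+\omega*C .
\end{equation}
They also imply the exact wave equation \cite{Penrose}
\begin{equation}\label{Penrose}
\nabla^a\nabla_aC=C*C .
\end{equation}

\section{Two histories of a gravitating system: An exact approach}\label{histories}

\subsection{The undisturbed spacetime}

Let $(V,g)$ be a smooth vacuum region filled by observers with labels $y\in\Sigma$, proper time $\tau$ and orthonormal frames $e_A$, where $e_0=u=\partial_\tau$. We regard $V$ as an open subset of $\mathbb R\times\Sigma$ that meets each line $\mathbb R\times\{y\}$ in an interval containing $\tau=0$. The bodies lie outside $V$. The observers may accelerate and rotate, as recorded by the functions
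\[
a^A{}_B(\tau,y)=\omega^A{}_B(u).
\]
Light rays, and the chronological and causal futures $I^+$ and $J^+$, always refer to $(V,g)$.

\subsection{The disturbed spacetime}

Consider a second history that agrees with the first in $V$ for $\tau\le0$. Inside the bodies the two may differ in any way and at any time. Send each observer into the second history with the same $a^A{}_B(\tau,y)$, and label events there by $(\tau,y)$. This gives a second coframe with
\begin{equation}\label{gauge}
\theta'^A(u)=\delta^A_0,\qquad \omega'^A{}_B(u)=a^A{}_B,\qquad \theta'=\theta\ \text{ for }\tau\le0 .
\end{equation}
We write $\delta$ for a primed quantity minus the unprimed one. It is a finite difference. The functions $a^A{}_B$ determine the worldlines and frames, so an isometry that extends the identification at early times would force $\delta E=0$. A non-zero $\delta E$ is therefore not a gauge effect.

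Define the arrival time, the quiet region and the disturbed region by
\begin{equation}
T(y)=\inf\{\tau:(\tau,y)\in\supp\delta E\},\qquad Q=\{\tau<T(y)\},\qquad D=V\setminus Q ,
\end{equation}
with $\inf\emptyset=\infty$. Our standing assumption is that $\theta'$ is a smooth vacuum coframe on an open set containing $Q$ and the arrival events $(T(y),y)$. Nothing is assumed about the second history after that. By Lemma \ref{quiet} below and continuity, $\theta'$ cannot degenerate at or before arrival, so crossing of worldlines is no restriction.

A compact segment of worldline that misses $\supp\delta E$ has a neighbourhood that misses it. Hence $Q$ is open and $D$ is closed. Each arrival event belongs to $\supp\delta E$.

\section{The wave equation for the signal}

Let $W=(\delta E,\delta H)$, and let $Y$ be the list of coordinate components of $\delta\theta$ and $\delta\omega$. We write $\M(\cdots)$ for an expression that is linear in the listed quantities, with smooth coefficients that may depend on both solutions. We abbreviate $\M_0=\M(Y,W)$ and $\M_1=\M(Y,\partial Y,W,\partial W)$. The difference of the inverse matrices $e'_A-e_A$ is $\M(Y)$.

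Contract (\ref{Cartan}) with $u$, use Cartan's formula for the Lie derivative, and subtract. By (\ref{gauge}) the term $da^A{}_B$ cancels, leaving
\begin{align*}
\partial_\tau\delta\theta^A&=-a^A{}_B\,\delta\theta^B+\delta\omega^A{}_0,\\
\partial_\tau\delta\omega^A{}_B&=-a^A{}_C\,\delta\omega^C{}_B+\delta\omega^A{}_C\,a^C{}_B+\delta C^A{}_{B0D}\,\theta'^D+C^A{}_{B0D}\,\delta\theta^D .
\end{align*}
Thus
\begin{equation}\label{transport}
\partial_\tau Y=\M_0,\qquad \partial_\tau(\partial Y)=\M_1 .
\end{equation}
Put $P=\delta(\curl E)$ and $S=\delta(\curl H)$. The definition of the curl and equations (\ref{Bianchi}) give
\begin{align}
P&=\mathsf c\,\delta E+\M_0,& S&=\mathsf c\,\delta H+\M_0,\label{PS}\\
\partial_\tau\delta E&=S+\M_0,& \partial_\tau\delta H&=-P+\M_0.\label{Maxwell}
\end{align}
In frame components, (\ref{Penrose}) equates the scalar wave operator $\Box_gC_{ABCD}$ to a universal polynomial in $\theta,\theta^{-1},\omega,\partial\omega,\partial\theta,C$ and $\partial C$. Also $(\Box_{g'}-\Box_g)C'_{ABCD}=\M(Y,\partial Y)$. Subtraction gives
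\begin{equation}\label{wave}
\Box_gW=\M_1 .
\end{equation}
No term has been neglected in these equations.

\begin{lemma}\label{quiet}
$Y$ and $W$ vanish in $Q$.
\end{lemma}
\begin{proof}
In $Q$ we have $\delta E=0$, so $P=\M_0$. Then (\ref{transport}) and (\ref{Maxwell}) form a linear homogeneous system of ordinary differential equations for $(Y,\delta H)$ along each worldline, with zero initial data.
\end{proof}

Call a smooth function $f$ a \emph{barrier} at $p$ if $uf>0$ at $p$ and
\begin{equation}\label{pc}
\nabla^2f(X,X)<0\quad\text{for every null vector $X\ne0$ at $p$ with }Xf=0 .
\end{equation}
Condition (\ref{pc}) is strong pseudoconvexity. It is empty when $\nabla f$ is timelike.

\begin{lemma}\label{touch}
If $f$ is a barrier at $p\in D$, then $f|_D$ has no local minimum at $p$.
\end{lemma}
\begin{proof}
Otherwise $\{f<f(p)\}$ lies in $Q$ near $p$. Since $uf>0$, the events just before $p$ on its worldline lie in $Q$, so $p$ is an arrival event. By (\ref{transport}), (\ref{wave}) and Lemma \ref{quiet}, the theorem in the Appendix applies with $G=W$, $\Phi=(Y,\partial Y)$ and $L=u$. It gives $W=0$ near $p$, contrary to $p\in\supp\delta E$.
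\end{proof}

\section{Speed of the tidal front}

\subsection{Propagation along the earliest rays}\label{rays}

Fix an event $q\notin I^+(D)$, so that $D\cap I^-(q)=\emptyset$. Let $\gamma$ be a null geodesic with future endpoint $q$, extended to the past as far as possible in $V$. We do not count $q$ as a point of $\gamma$. Suppose that $\gamma$ contains a point $p\in D$.

\emph{Step 1: a light cone that meets $D$ only along $\gamma$.} In a convex normal neighbourhood of $p$, choose successive later points $p_1,p_2$ of $\gamma$. The past light cones of the events on the worldline through $p_1$ foliate a neighbourhood of $p$. Label each cone by the proper time $w$ of its vertex, measured from $p_1$. Then $w$ is smooth near $p$, $uw>0$, and $k=-\nabla w$ is future null and tangent to $\gamma$. Differentiating $g(k,k)=0$ gives
\begin{equation}\label{eik}
\nabla^2w(k,\cdot)=0,\qquad \nabla_kk=0 .
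\end{equation}
A point with $w<0$ lies in $I^-(p_1)$. A point off $\gamma$ with $w=0$ is joined to $p_2$ by a broken null geodesic, and so lies in $I^-(p_2)$. Both sets are contained in $I^-(q)$. Hence, near $p$,
\begin{equation}\label{side}
D\subset\{w>0\}\cup\gamma .
\end{equation}
Choose coordinates $(w,v,z^1,z^2)$ centred at $p$ with $k=\partial_v$, and parametrise $\gamma=\{w=z=0\}$ by $v$. Let $B$ be the compact box $|w|,|v|,|z|\le\rho$, for any sufficiently small $\rho>0$.

\emph{Step 2: bending the cone into a barrier.} Choose a null field $\ell$ on $B$ with $g(k,\ell)=-1$. Choose $K$ so that $2|\nabla^2w(Z,Z)|\le K|Z|^2$ on $B$ for all $Z$ orthogonal to $k$ and $\ell$. Fix $\Lambda>K$ and put
\[
f_\eps=w-\eps\varphi(v),\qquad \varphi(v)=e^{\Lambda v}\ \text{ or }\ e^{-\Lambda v}.
\]
We claim that $f_\eps$ is a barrier throughout $B$ for small $\eps>0$. Clearly $uf_\eps>0$. Let $X=\alpha k+\beta\ell+Z$ be null with $Xf_\eps=0$, scaled so that $\alpha\ge0$ and $\alpha+|\beta|+|Z|=1$. The two conditions on $X$ read
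\[
|Z|^2=2\alpha\beta,\qquad \beta=Xw=\eps\varphi'\,Xv .
\]
So $\beta=O(\eps)$ and $X=k+O(\eps^{1/2})$, uniformly on $B$. It follows that $Xv=1+O(\eps^{1/2})$ and $|Z|^2\le2\eps|\varphi'|+O(\eps^{3/2})$. By (\ref{eik}),
\[
\nabla^2w(X,X)=\nabla^2w(Z,Z)+O(\eps^{3/2})\le K\eps|\varphi'|+O(\eps^{3/2}).
\]
Since $\nabla^2v(k,k)=k(kv)-(\nabla_kk)v=0$, we also have
\[
\nabla^2[\varphi(v)](X,X)=\varphi''(Xv)^2+\varphi'\,\nabla^2v(X,X)=\varphi''+O(\eps^{1/2}).
\]
Therefore
\begin{equation}
\nabla^2f_\eps(X,X)\le-\eps\Lambda(\Lambda-K)\varphi+O(\eps^{3/2})<0 ,
\end{equation}
which proves the claim.

\emph{Step 3: the signal cannot start or stop on $\gamma$.} Let $v_*$ maximise $\varphi$ on the compact set $\{v\in[-\rho,\rho]:\gamma(v)\in D\}$, which contains $0$. It is unique because $\varphi$ is strictly monotone. Let $p_\eps$ minimise $f_\eps$ on $D\cap B$. Comparison with $\gamma(v_*)$, together with (\ref{side}), gives
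\[
0\le w(p_\eps)\le\eps\,[\varphi(v(p_\eps))-\varphi(v_*)] .
\]
Every limit point of $p_\eps$ as $\eps\to0$ thus lies in $D$, has $w=0$, and has $\varphi\ge\varphi(v_*)$. By (\ref{side}) it is $\gamma(v_*)$. If $|v_*|<\rho$, then $p_\eps$ is interior to $B$ for small $\eps$, contradicting Lemma \ref{touch}. So $|v_*|=\rho$.

The two choices of $\varphi$ give $\gamma(\rho)\in D$ and $\gamma(-\rho)\in D$. As $\rho$ was any small number, $D\cap\gamma$ is open in $\gamma$. It is also closed. Hence $\gamma\subset D$, and $q\in D$.

\emph{Step 4: some ray carries the signal.} Suppose conversely that $q\in D\setminus I^+(D)$. Work in a convex normal neighbourhood of $q$, and take a compact ball $B$ about $q$ in it. Assume that $q$ is the only point of $D$ in the local causal past $J^-(q)$. For $q^+$ slightly later than $q$ on its worldline, $D\cap\partial B\cap J^-(q^+)$ is then empty, by compactness.

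Let $\sigma$ be half the signed squared geodesic distance to $q^+$. Since $\sigma(q)<0$, the minimum of $\sigma$ on $D\cap B\cap J^-(q^+)$ is attained inside both $B$ and $I^-(q^+)$. There $\nabla\sigma$ is timelike and $u\sigma>0$, which contradicts Lemma \ref{touch}. So $J^-(q)$ contains another point of $D$. Because $q\notin I^+(D)$, that point is joined to $q$ by a null geodesic, and Steps 1--3 apply to this geodesic.

Finally, a point of $J^+(D)$ outside $D\cup I^+(D)$ would be joined to $D$ by a null geodesic, which Step 3 forbids. We have proved the following.

\begin{prop}\label{ray}
Let $q\notin I^+(D)$. Each past inextendible light ray ending at $q$ either lies in $D$ or does not meet $D$ before $q$. The signal arrives at $q$ if and only if at least one of these rays lies in $D$. In particular,
\begin{equation}
J^+(D)=D\cup I^+(D).
\end{equation}
\end{prop}

Thus, whenever there is a first event at which an observer can receive light from the disturbed region, her tidal field begins to change at exactly that event. An earliest ray stays in the closure of $Q$, where $Y=0$, so it is a light ray of both histories.

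\subsection{A bound that holds whichever rays carry the signal}

Proposition \ref{ray} does not exclude that the signal leaves a body so slowly that every earliest ray misses it. We now limit the delay that this could cause.

Suppose that $V$ carries a time function $t$ and a radial function $x\in(x_-,x_+)$, both smooth, with these properties:
\begin{enumerate}
\item[(a)] $\nabla t$ is timelike, $ut>0$, $ux=0$, and $t\ge0$ on $D$.
\item[(b)] The shells $\{x'\le x\le x'',\ 0\le t\le t'\}$ are compact for $x_-<x'<x''<x_+$.
\item[(c)] There is a smooth $\kappa>0$ on $[x_-,x_+)$ such that every light ray obeys
\begin{equation}\label{straight}
\ddot x\ge\kappa(x)(1-\dot x^2)\quad\text{whenever }0<\dot x<1,
\end{equation}
where the dots denote $d/dt$.
\end{enumerate}
Condition (c) says that outgoing rays of the undisturbed metric turn towards the radial direction. In flat space it holds with equality for $x=r$ and $\kappa=1/r$.

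Let $t_*(x)$ be the infimum of $t$ over the points of $D$ at radius $x$. Suppose that $t_*(x_0)<\infty$, and let $x_1>x_0$. Fix $\xi\in(x_-,x_0)$ and $\eps>0$, and define for $x>\xi$
\[
s(x)=\exp\Big(2\int_{x_-}^x\kappa\Big),\qquad
b(x)=s(\xi)+\eps\tanh\frac{s(x)-s(\xi)}{\eps},\qquad
\nu=\sqrt{1-\frac bs},\qquad F(x)=\int_{x_0}^x\frac{dx}{\nu}.
\]
Then $0<\nu<1$. Since $s'=2\kappa s$ and $b'>0$,
\begin{equation}\label{nu}
\nu\nu'=\kappa(1-\nu^2)-\frac{b'}{2s}<\kappa(1-\nu^2).
\end{equation}
Moreover $\nu=O((x-\xi)^{3/2})$ as $x\downarrow\xi$, so $F\to-\infty$ there.

The function $f=t-F(x)$ is a barrier on $\{x>\xi\}$. Indeed $uf>0$, and a null vector $X$ with $Xf=0$, scaled so that $Xt=1$, is tangent to a ray with $\dot x=\nu$. As $\dot f=0$ at that point, the change from an affine parameter to $t$ does not affect the second derivative of $f$. So (\ref{straight}) and (\ref{nu}) give
\[
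\nabla^2f(X,X)=\ddot f=\frac{\nu\nu'-\ddot x}{\nu}<0 .
\]

On $D\cap\{\xi<x\le x_1\}$ the sublevel sets of $f$ are compact, by (a), (b) and the divergence of $F$. Hence $f$ attains a minimum on this set, and by Lemma \ref{touch} it does so at $x=x_1$. Comparison with the points of $D$ at $x_0$ gives $t_*(x_1)-F(x_1)\le t_*(x_0)$. As $\xi\downarrow x_-$ and $\eps\downarrow0$, we have $b\to1$ uniformly on $[x_0,x_1]$. This establishes the next result.

\begin{prop}\label{bound}
Assume (a)--(c). A tidal signal that is present anywhere at radius $x_0$ reaches every larger radius $x_1<x_+$, and
\begin{equation}\label{delay}
t_*(x_1)-t_*(x_0)\le\int_{x_0}^{x_1}\Big[1-\exp\Big(-2\int_{x_-}^x\kappa\Big)\Big]^{-1/2}dx .
\end{equation}
\end{prop}

For the background of \cite{GE}, take the Schwarzschild region $r>R>3m$, static observers, Schwarzschild time $t$, and the tortoise coordinate $x$. A ray with impact parameter $b_0$ obeys $\dot x^2=1-b_0^2(1-2m/r)/r^2$. Differentiation gives (\ref{straight}) with equality and $\kappa=(r-3m)/r^2$. The exponential in (\ref{delay}) becomes
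\[
\frac{R^2}{r^2}\,\frac{1-2m/r}{1-2m/R}.
\]
The right side of (\ref{delay}) is therefore the travel time of the light ray that grazes $r=R$. The signal itself may be of any size and shape.

In a weak field, the delay relative to radial light is at most about $R$, however large the distance. For an isolated body of the Moon's radius, this is $5.8$ ms. At the distance of the Earth the bound on the speed is $\sqrt{1-R^2/r^2}\approx1-10^{-5}$.

Symmetry is not needed for a bounded delay. If (c) holds with $\kappa=(1-\eta)/x$, where $\eta<1/2$ and $x_->0$, the integrand in (\ref{delay}) is $[1-(x_-/x)^{2-2\eta}]^{-1/2}$. Its excess over 1 is integrable out to infinity, and the integral is proportional to $x_-$.

\section{Nature of the waves at the front}

\subsection{Both curls must change}

Let $p=(\tau_0,y_0)$ be any arrival event, whether or not it lies on an earliest ray. Suppose that $|\delta E||\delta H||P||S|$ vanishes throughout a small neighbourhood $\mathcal U$ of $p$. We show that the signal then obeys an elliptic inequality, and cannot arrive.

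The commutator $[\partial_\tau,\mathsf c]$ is of first order, so (\ref{PS}) and (\ref{Maxwell}) give $\partial_\tau S=-\mathsf cP+\M_1$ and $\partial_\tau P=\mathsf cS+\M_1$. Differentiating (\ref{Maxwell}), we obtain two expressions for the same quantity:
\begin{equation}\label{two}
\partial_\tau^2W=(\partial_\tau S,\,-\mathsf cS)+\M_1=(-\mathsf cP,\,-\partial_\tau P)+\M_1 .
\end{equation}
The zero sets of $\delta E$, $\delta H$, $P$ and $S$ are closed and cover $\mathcal U$, so the union of their interiors is dense. On the interior of the zero set of $P$ or of $S$, (\ref{two}) gives $\partial_\tau^2W=\M_1$. On the interior of the zero set of $\delta E$ we have $P=\M_0$ by (\ref{PS}), so again $\partial_\tau^2W=\M_1$. The case of $\delta H$ is the same, with $S$ in place of $P$. The coefficients in these four identities are smooth on all of $\mathcal U$. After shrinking $\mathcal U$, continuity gives
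\begin{equation}\label{tt}
|\partial_\tau^2W|\le \mathrm{const}\,\big(|Y|+|\partial Y|+|W|+|\partial W|\big)\quad\text{throughout }\mathcal U .
\end{equation}

The Riemannian metric $\hat g=\sum_A\theta^A\otimes\theta^A$ has inverse $g^{-1}+2u\otimes u$. Its Laplacian is $\Box_g+2\partial_\tau^2$ up to first order terms. By (\ref{wave}) and (\ref{tt}), $\Delta_{\hat g}W$ is also bounded by the right side of (\ref{tt}). We may therefore repeat the proof of Lemma \ref{touch} with $\hat g$, which has no null vectors. It follows that \emph{no} smooth $f$ with $uf>0$ has a local minimum on $D\cap\mathcal U$.

But such a function exists. Take a box $|\tau-\tau_0|\le\rho$, $|y-y_0|\le\rho'$ in $\mathcal U$, with $\rho'$ so small that its bottom face lies in $Q$. Put $f=\tau+2\rho|y-y_0|^2/\rho'^2$. On the top and side faces $f>\tau_0=f(p)$, and the bottom face misses $D$. The minimum of $f$ over the part of $D$ in the box is thus interior. This contradiction proves the following.

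\begin{prop}\label{curls}
Every neighbourhood of every arrival event contains an open set on which
\begin{equation}
|\delta E|\;|\delta H|\;|\delta(\curl E)|\;|\delta(\curl H)|\neq0 .
\end{equation}
\end{prop}

Static observers in the Schwarzschild spacetime have $H=\curl H=\curl E=0$. For that background, Proposition \ref{curls} is precisely (\ref{GE}), now for the exact disturbed solution.

The common past cannot be omitted. Comoving observers in a non-flat Kasner vacuum measure a time dependent $E$ with $H\equiv0$, so time dependence alone does not imply (\ref{GE}).

\subsection{The front is a transverse wave}

For a unit spatial vector $n$ put $(n\times\delta E)_{lj}=\epsilon_{lki}n_k\delta E_{ij}$. Introduce the super-Poynting vector \cite{Bel} of the signal, $\Pi_k=2\epsilon_{kil}\,\delta E_{ij}\,\delta H_{lj}$. With $|W|^2=|\delta E|^2+|\delta H|^2$, expansion of the square gives
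\begin{equation}\label{defect}
\mathcal N_n:=|\delta H-n\times\delta E|^2+|n\cdot\delta E|^2=|W|^2-n\cdot\Pi .
\end{equation}
A non-zero Weyl tensor has $\mathcal N_n=0$ exactly when it is of type N with principal direction $u+n$.

Put $\mu=|W|^2+|Y|^2$ and $\mathcal J=\mu u+\Pi_ke_k$. Equations (\ref{transport})--(\ref{Maxwell}) give $\partial_\tau\mu+e_k(\Pi_k)=O(\mu)$. Hence $|\nabla_a\mathcal J^a|\le C_0\mu$ locally, for some constant $C_0$.

Let $\gamma\subset D$ be an earliest ray ending at $q$. Let $p$ be a point of $\gamma$, and let $u+n$ be the direction of $\gamma$ at $p$. Then $p\notin I^+(D)$, so $p$ is an arrival event. Suppose that $\mathcal N_n\ge\eta|W|^2$ near $p$ for some $\eta\in(0,1]$, with the components of $n$ held fixed.

Take $w$ from Step 1 of Section \ref{rays}, and let $f$ be $w$ plus the squared coordinate distance from $p$. By (\ref{side}), $f>0$ on $D\setminus\{p\}$ near $p$. At $p$ we have $df(u)=c_0>0$ and $df(e_k)=-c_0n_k$. By (\ref{defect}), $\mu-n\cdot\Pi\ge\eta\mu$. Since $|\Pi|\le\mu$, it follows that $\mathcal J(f)\ge\eta'\mu$ near $p$, for some $\eta'>0$.

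Let $\chi\ge0$ be a cutoff supported in this neighbourhood and equal to 1 near $p$. Choose $d>0$ with $f\ge d$ on $D\cap\supp\nabla\chi$. The current $\mathcal J$ vanishes outside $D$, so integrating the divergence of $\chi e^{-\lambda f}\mathcal J$ gives
\[
(\lambda\eta'-C_0)\int\chi e^{-\lambda f}\mu\le\int e^{-\lambda f}|\mathcal J(\chi)|\le\mathrm{const}\;e^{-\lambda d}.
\]
Letting $\lambda\to\infty$ shows that $\mu=0$ where $f<d$ and $\chi=1$. This contradicts $p\in\supp\delta E$. So $\mathcal N_n/|W|^2$ takes arbitrarily small values arbitrarily near $p$. Letting $p$ tend to $q$ along $\gamma$, we reach our last result.

\begin{prop}\label{typeN}
Let $q\in D\setminus I^+(D)$, and let $u+n$ be the direction at $q$ of a ray in $D$ that ends there, as provided by Proposition \ref{ray}. There are events $q_j\to q$, with $W(q_j)\neq0$, along which
\begin{equation}
\frac{|n\cdot\delta E|}{|W|}\to0,\qquad \frac{|\delta H-n\times\delta E|}{|W|}\to0,\qquad \frac{|\delta H|}{|\delta E|}\to1 .
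\end{equation}
\end{prop}

In a slowly moving binary the total field has $|H|\ll|E|$, as stressed in \cite{GE}. Proposition \ref{typeN} shows that no bound $|\delta H|\le\eta|\delta E|$ with $\eta<1$ can hold near the front of a change in that field, however slow the change and however close the source.

\section{What a tidal test of the speed of gravity can measure}

It was proposed in \cite{GE} that propagation at the speed of light should align the lunar tidal axis with the \emph{apparent} position of the Moon. This does not follow, for the reason given by Carlip \cite{Carlip}: velocity dependent terms cancel the aberration. The tidal form of the statement appears in \cite{Moh}.

To see it, boost a static Schwarzschild observer tangentially with speed $v$. The tidal tensor becomes
\[
E=\frac m{r^3}\,\mathrm{diag}\Big(-2-\frac{3v^2}{1-v^2},\;1,\;1+\frac{3v^2}{1-v^2}\Big).
\]
Its stretching axis is still radial, whereas radial light is aberrated through $\arcsin v$. To leading order, general relativity therefore predicts the same offset of about $0.7''$ as Newtonian theory.

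What Propositions \ref{ray} and \ref{bound} fix is the \emph{onset time} of a change. They concern the exact beginning of the signal, and give no lower bound on its amplitude. A detector with a finite threshold will register it later.

\section{Conclusion}

The picture proposed in \cite{GE} holds for the fronts of tidal signals in the full nonlinear theory. A signal that is present on an earliest ray keeps pace with that ray, and approaches a transverse wave there. Whichever rays carry it, a signal from a spherical body spreads at least as fast as grazing light. Every arrival involves changes in both parts of the Weyl tensor and in both curls.

These results have three limits. An orbit that has been steady for all time has no arrival event, and is not covered. Proposition \ref{ray} does not say which earliest rays carry the signal. Proposition \ref{bound} guarantees arrival somewhere on each sphere, but not in each direction. To remove the last two limits one would like unique continuation for the vacuum equations across every timelike hypersurface. We have not proved this, and to our knowledge it remains open.

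\appendix

\section{The unique continuation theorem}

We use the following result of Alexakis, Ionescu and Klainerman \cite[Lemma 3.4]{AIK}, in the general form given in \cite[Lemma 2.10]{IK} and \cite[Propositions 2.14 and 2.15]{IKrev}.

\begin{quote}
\emph{Let $\tilde g$ be a smooth pseudo-Riemannian metric, $L$ a smooth vector field and $f$ a smooth function near $p$. Suppose that $Lf(p)\ne0$, and that $\tilde\nabla^2f(X,X)<0$ for every $X\ne0$ at $p$ with $\tilde g(X,X)=Xf=0$. Let $G$ and $\Phi$ be smooth vector valued functions with}
\[
|\Box_{\tilde g}G|+|L\Phi|\le\mathrm{const}\,\big(|G|+|\partial G|+|\Phi|\big).
\]
\emph{If $G$ and $\Phi$ vanish in $\{f<f(p)\}$ near $p$, then they vanish in a neighbourhood of $p$.}
\end{quote}

Its proof combines the Carleman estimate $\lambda\|G\|+\|\partial G\|\le\mathrm{const}\,\lambda^{-1/2}\|\Box_{\tilde g}G\|$ with the transport estimate $\lambda\|\Phi\|\le\mathrm{const}\,\|L\Phi\|$. Both hold for compactly supported functions and large $\lambda$, in $L^2$ with a weight $e^{-\lambda\psi}$ built from $f$. Neither uses a field equation for $\tilde g$ or requires $L$ to be geodesic. For a Riemannian metric the condition on $\tilde\nabla^2f$ is empty.

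\end{document}
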